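# Extensive bounds via a virial Lyapunov functional and exponential mixing for an open Newtonian gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas of Newtonian particles with a repulsive pair potential which exchanges matter and energy with reservoirs at the boundary of its container. The temperature and the activity of the reservoirs vary along the boundary, and the bulk motion is deterministic. By correcting the energy with the virial, we obtain a strict Lyapunov functional whose constants scale correctly with the size of the container. It shows that the stationary energy and particle number are at most proportional to the volume. Combining it with a way of emptying the container by means of fast injected particles, we then prove, in dimension $d\ge2$, that the steady state exists, is unique, and is approached exponentially fast. No smallness is assumed on the interaction, the density or the temperature differences.

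**Keywords.** Non-equilibrium steady state, open Hamiltonian system, particle reservoirs, strict Lyapunov functional, virial, exponential mixing.

## 1. Introduction

The subject of this paper is the steady state of a Hamiltonian system driven at its boundary by unequal reservoirs. Such states are the standard microscopic description of heat conduction (see [4] for a survey). Two questions come before any study of transport. Does a steady state exist, and does it attract all initial conditions? Is it *extensive*, in the sense that its energy per unit volume stays bounded as the system grows? Both are difficult because dissipation acts only at the boundary and, out of equilibrium, there is no formula for the steady state.

The first question has been answered for many oscillator systems [6, 10, 22], and for a fixed number of repelling particles between thermal walls [14, 15]. Less is known for *open* systems, in which the reservoirs also emit and absorb particles. These belong to the framework of Bergmann and Lebowitz [2] and are used in molecular simulation [8, 25]. For open billiards in which particles interact through rotating disks, controllability and ergodicity have been studied in [1, 9, 11, 26], while existence out of equilibrium is left open in [26]. In a related model where existence is known, mixing is not exponential [27].

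Estimates that follow the size of the system are available for harmonic crystals [23], for non-interacting particles [18], for weakly anharmonic chains [19, 20], or after a limit that makes the bulk stochastic [21]; see also the review [13]. For strongly nonlinear systems even a bound on the energy density has been missing. Bernardin and Olla [3, end of §3] state it as an open problem for anharmonic chains, even in the presence of bulk noise. We know of no earlier bound of this kind for a strongly interacting system with deterministic bulk dynamics.

We answer both questions for the open gas. Inside a bounded open set $\Lambda\subset\mathbb R^d$ the particles obey
$$
\dot q_i=v_i,\qquad \dot v_i=F_i:=-\sum_{j\ne i}\Phi'(|q_i-q_j|)\,\frac{q_i-q_j}{|q_i-q_j|}, \tag{1.1}
$$
and a particle that reaches $\partial\Lambda$ is removed. When the configuration is $\omega=\{(q_j,v_j)\}$, a new particle $\xi=(x,v)$, with $x\in\partial\Lambda$ and $v$ pointing inwards, enters at rate
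$$
\lambda(\xi|\omega)=z(x)\,|v\cdot\nu(x)|\,e^{-\beta(x)u(\xi|\omega)},\qquad u(\xi|\omega):=\frac{|v|^2}{2}+\sum_j\Phi(|x-q_j|). \tag{1.2}
$$
Here $\nu$ is the outer normal. This is the flux of an ideal gas with activity $z(x)$ and inverse temperature $\beta(x)$, whose particles pay for their interaction energy out of their normal kinetic energy when they enter.

Our first contribution is an extensive bound on the energy
$$
H(\omega):=\sum_i\frac{|v_i|^2}{2}+\sum_{i<j}\Phi(r_{ij}),\qquad r_{ij}:=|q_i-q_j|,
$$
and on the particle number $N(\omega)$. The idea is as follows. Let $T$ bound the reservoir temperatures. Without injections, $E:=H+TN$ is a weak Lyapunov functional: it never increases, but it is constant until a particle leaves. On the other hand, $D(\omega):=\sum_i q_i\cdot v_i$ satisfies the virial identity
$$
\dot D=\sum_i|v_i|^2-\sum_{i<j}r_{ij}\Phi'(r_{ij}), \tag{1.3}
$$
whose right-hand side controls the energy of the whole gas. Moreover, the momentum of a particle crossing the boundary is bounded in terms of the amount of $E$ that it carries. So, in a container of radius $R$, the functional $E-cD/R$ still decreases at exits, and it also decays in the bulk at a rate of order $1/R$. The reservoirs feed it at a rate of order $R^{d-1}$, and therefore it stays of order $R^d$.

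Virial identities for open and driven systems are classical [12, 24], and correcting an energy by a multiplier is a standard device in the boundary stabilization of waves [17]. What is new here is that they close into an estimate that is uniform in the volume.

Our second contribution concerns slow particles, which can stay in the container for a very long time. We show that one fast injected particle, which we call a probe, dislodges them with a probability bounded from below. Driving an open system to its empty state by suitable injections is an idea from [1, 9, 26]. We need it uniformly in the initial configuration, including configurations at rest.

Our third contribution combines the first two. For $d\ge2$ there is a unique steady state, and it is approached exponentially fast from every initial configuration. It has an almost everywhere positive density, and it is the grand canonical Gibbs measure when all reservoirs are equal.

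The exchange of particles is essential to the argument. We make no claim about the chains of [3] or about a closed gas.

Section 2 defines the process and states the Lyapunov estimates. Section 3 constructs the probes. Section 4 proves the Lyapunov estimates, and Section 5 studies the steady state. Section 6 lists some remaining questions.

**Notation.** We write $\sigma$ for the surface measure, $|\Lambda|$ for the volume of $\Lambda$ and $|\partial\Lambda|$ for the area of its boundary. We set $\Gamma_\pm:=\{(x,v):x\in\partial\Lambda,\ \pm v\cdot\nu(x)>0\}$ and $d\xi:=d\sigma(x)\,dv$. A dot denotes the derivative along (1.1). The empty configuration is $\emptyset$, and $\mu(f):=\int f\,d\mu$.

## 2. Construction of a strict Lyapunov functional

This section describes the process and states the estimates that are uniform in the volume. They are proved in Section 4.

Throughout, $\Lambda$ is a nonempty open subset of the ball $B(0,R)$, with $|\partial\Lambda|<\infty$. Outside a closed set of zero area, $\partial\Lambda$ is a $C^1$ hypersurface with $\Lambda$ locally on one side. Only these regular points enter the definition of $\Gamma_\pm$. Examples are a cube, a ball, and the shell between a hot and a cold sphere. For $d=1$, $\Lambda$ is an interval and $|\partial\Lambda|=2$.

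**Assumption 2.1.** The potential $\Phi\in C^2((0,\infty))$ is nonnegative and not identically zero, and for some $\kappa\in(0,2]$,
$$
-r\Phi'(r)\ge\kappa\,\Phi(r)\qquad\text{for all } r>0 .
$$
The functions $z$ and $\beta$ are measurable, with $0<z\le\bar z$ and $1/T\le\beta<\infty$ for some constants $\bar z,T>0$.

The inequality says that $r^\kappa\Phi(r)$ is nonincreasing, so $\Phi(r)\to\infty$ as $r\to0$. It holds for all inverse powers $r^{-s}$, for the Yukawa potential, and for finite-range potentials such as $r^{-s}(1-r)_+^3$. By (1.3), it implies
$$
\dot D\ge\kappa H. \tag{2.1}
$$
We denote by $p_*:=\bar z\,T(2\pi T)^{d/2}$ the pressure of the ideal gas with activity $\bar z$ and temperature $T$.

The state space $\Omega$ consists of the finite subsets of $(\Lambda\times\mathbb R^d)\cup\Gamma_-$ with distinct positions. Conservation of energy excludes collisions, so (1.1) defines a global $C^1$ flow $\mathsf S_t$ for particles in the whole space. Let $\tau(\omega)\in(0,\infty]$ be the first positive time at which a particle of $\mathsf S_t\omega$ lies on $\partial\Lambda$.

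The process $\omega_t$ follows this flow, deletes the particles that reach $\partial\Lambda$, and jumps from $\omega$ to $\omega\cup\{\xi\}$ with intensity $\lambda(\xi|\omega)\,d\xi$. The total injection rate satisfies
$$
\ell(\omega):=\int_{\Gamma_-}\lambda(\xi|\omega)\,d\xi\ \le\ \bar z\int_{\Gamma_-}|v\cdot\nu|\,e^{-|v|^2/2T}d\xi=\frac{p_*|\partial\Lambda|}{\sqrt{2\pi T}}=:\bar\ell . \tag{2.2}
$$
Hence there are finitely many injections, and so finitely many exits, in bounded time. This defines a right-continuous, piecewise deterministic strong Markov process from every $\omega\in\Omega$ (see [7]). We write $P_t$ for its transition kernel. A *steady state* is a probability measure $\mu$ with $\mu P_t=\mu$ for all $t\ge0$.

**Definition 2.2.** A function $V:\Omega\to\mathbb R_+$ is a *strict Lyapunov functional*, with rate $\alpha>0$ and level $A_0\geq 0$, if there are constants $\underline a,\bar a>0$ such that:

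1. $\underline a\,E\le V\le\bar a\,E$, where $E=H+TN$;
2. between jumps, $\dot V\le-\alpha(V-A_0)$;
3. exits do not increase $V$, and the injection of $\xi$ increases it by an amount in $[0,\bar a\,(u(\xi|\omega)+T)]$.

The size of the container enters the estimates through
$$
m_\Lambda:=(1+R)^d+R\,|\partial\Lambda| .
$$
If $\Lambda=L\Lambda_1$ with $\Lambda_1$ fixed and $L\ge1$, we take $R$ proportional to $L$. Then $m_\Lambda$ is at most a constant times $|\Lambda|$. We can now state the first main result.

**Theorem 2.3.** *Let $d\ge1$ and let Assumption 2.1 hold.*

*(a) For $\varepsilon\in(0,1)$, the function*
$$
V:=H+TN-\frac{\varepsilon\sqrt{2T}}{R}\,D
$$
*is a strict Lyapunov functional, with $\underline a=1-\varepsilon$, $\bar a=1+\varepsilon$, $\alpha=\varepsilon\kappa\sqrt{2T}/(4R)$ and $A_0\le C(d,\Phi,T)(1+R)^d$.*

*(b) For every $\theta\in(0,1/T)$ there are $\gamma,C>0$, depending only on $d,\Phi,\kappa,T,\bar z,\theta$, such that for all $\omega\in\Omega$ and $t\ge0$,*
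$$
\log\mathbb E_\omega\,e^{\theta E(\omega_t)}\le e^{-\gamma t/R}\,\frac{E(\omega)}{T}+C\,m_\Lambda . \tag{2.3}
$$

*(c) For all $\omega\in\Omega$ and $t>0$,*
$$
\frac1t\int_0^t\mathbb E_\omega H(\omega_s)\,ds\le\frac R\kappa\left(\frac{d+3}{2\sqrt\pi}\,p_*|\partial\Lambda|+\sqrt{\frac2T}\,\frac{E(\omega)}t\right). \tag{2.4}
$$
*If $d=1$ and $H_y$ is the energy of the subconfiguration lying in $[y-1,y+1]$, then for every $y$,*
$$
\frac1t\int_0^t\mathbb E_\omega H_y(\omega_s)\,ds\le\frac\pi\kappa\left(\frac{4p_*}{\sqrt\pi}+\sqrt{\frac2T}\,\frac{E(\omega)}t\right). \tag{2.5}
$$

These estimates pass to steady states.

**Corollary 2.4 (Extensivity).** *For $\theta\in(0,1/T)$, and with $C$ as in (2.3), every steady state $\mu$ satisfies*
$$
\mu\big(e^{\theta(H+TN)}\big)\le e^{Cm_\Lambda},\qquad \mu(H)\le\frac{d+3}{2\sqrt\pi\,\kappa}\,p_*R\,|\partial\Lambda| . \tag{2.6}
$$
*In particular, for $\Lambda=L\Lambda_1$ the densities $\mu(H)/|\Lambda|$ and $\mu(N)/|\Lambda|$ are bounded uniformly in $L\ge1$. If $d=1$, then $\mu(H_y)\le4\sqrt\pi\,p_*/\kappa$ for every $y$ and every length.*

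*Proof.* By stationarity and (2.3), for every $k>0$,
$$
\mu\big(\min(k,e^{\theta E})\big)\le\mu\Big(\min\big(k,\exp(e^{-\gamma t/R}E/T+Cm_\Lambda)\big)\Big).
$$
Letting $t\to\infty$ and then $k\to\infty$ gives the first bound. Jensen's inequality then gives $\mu(E)\le Cm_\Lambda/\theta$. The other bounds follow by integrating (2.4) and (2.5) against $\mu$ and letting $t\to\infty$. ∎

The second bound in (2.6) depends on the potential only through $\kappa$. For a ball in $\mathbb R^3$ and $\kappa=2$ it gives $\mu(H)\le2.54\,p_*|\Lambda|$. For comparison, the ideal gas at pressure $p_*$ has energy $1.5\,p_*|\Lambda|$.

## 3. Probe design for a gas at rest

In this section $\Lambda$, $z$ and $\beta$ are fixed. We show that the process reaches $\emptyset$ with a probability that is bounded from below on each sublevel set of $E$. A configuration with positive energy needs no help to lose a particle.

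**Lemma 3.1.** *If $N(\omega)=n$ and $H(\omega)>0$, then $\tau(\omega)\le(2R/\kappa)\sqrt{2n/H(\omega)}$.*

*Proof.* Up to time $\tau(\omega)$ the energy is constant and $|D|\le R\sqrt{2nH}$. The claim follows from (2.1). ∎

This bound degenerates as $H\to0$. The probes treat that regime.

**Theorem 3.2.** *Let $d\ge2$ and let Assumption 2.1 hold. For every $K>0$ there is $t_K$ such that*
$$
\inf_{E(\omega)\le K}P_t(\omega,\{\emptyset\})>0\qquad\text{for every } t\ge t_K .
$$

*Proof.* It suffices to prove the following claim.

> For every $n\ge1$ and $h>0$ there are $t_*,p,h'>0$ with this property. From any $\omega$ with $N=n$ and $H\le h$, the process enters $\{N\le n-1,\ H\le h'\}$ by time $t_*$ with probability at least $p$.

Indeed, $N$ and $H$ are bounded on $\{E\le K\}$. By induction on $n$ and the strong Markov property, the process started in this set hits $\emptyset$ by some time $t_K$ with probability at least some $p_K>0$. It then stays there until time $t$ with probability at least $e^{-\bar\ell t}$.

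We prove the claim in four steps.

*Step 1: reduction to configurations of zero energy.* Let $Z$ be the set of $\bar q\in\overline\Lambda^{\,n}$ with distinct components and $\Phi(|\bar q_i-\bar q_j|)=0$ for all $i\neq j$. This set is compact, and possibly empty. Since $\Phi$ blows up at $0$, every sequence of labelled $n$-particle states with $H\to0$ has a subsequence converging to some $(\bar q,0)$ with $\bar q\in Z$.

Suppose that each such point has an open neighbourhood on which the conclusion of the claim holds uniformly. Finitely many of these neighbourhoods then cover $\{N=n,\ H<h_0\}$ for some $h_0>0$. On $\{N=n,\ h_0\le H\le h\}$ the claim follows from Lemma 3.1, because with probability at least $e^{-\bar\ell t}$ there is no injection during a time $t$. So we fix $\bar q\in Z$ and look for such a neighbourhood.

*Step 2: choice of a line.* Fix a unit vector $\mathbf e$. Almost every line parallel to $\mathbf e$ meets $\partial\Lambda$ only at regular points, and does so transversally. This follows from Sard's theorem applied to the projection of $\partial\Lambda$ along $\mathbf e$. Since $d\ge2$, almost every such line also avoids all the $\bar q_j$.

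Choose a line with both properties that passes through a point $y$ of the nonempty open set $\{y\in\Lambda\setminus\{\bar q_1\}:\Phi(|y-\bar q_1|)>0\}$. Let $\bar x=y-s_1\mathbf e$ be the first boundary point met when going backwards from $y$. Then $\mathbf e\cdot\nu(\bar x)<0$, and $\bar x+s\mathbf e\in\Lambda$ for $0<s\le s_1$. With $s_2:=2R+1>s_1$ we also have $\bar x+s_2\mathbf e\notin\overline\Lambda$.

*Step 3: effect of a fast probe.* Consider (1.1) in the whole space for $n+1$ particles, the probe having index $0$. Given $w>0$, set
$$
s=wt,\qquad \eta=w^{-2},\qquad \zeta=v_0/w,\qquad Y_j=wv_j\quad(1\le j\le n).
$$
With a prime denoting $d/ds$, the equations become
$$
q_0'=\zeta,\qquad\zeta'=\eta F_0,\qquad q_j'=\eta Y_j,\qquad Y_j'=F_j\quad(1\le j\le n). \tag{3.1}
$$
This system is regular at $\eta=0$. For $\eta=0$ and initial data $(\bar x,\mathbf e,\bar q,0)$, its solution has $q_0(s)=\bar x+s\mathbf e$ and $q_j(s)=\bar q_j$. These positions remain distinct. The forces between the $\bar q_j$ vanish, because $\Phi'=0$ at the zeros of $\Phi\ge0$.

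Let $b\ne0$ be the component of $\bar q_1-\bar x$ orthogonal to $\mathbf e$, and let $r(s):=|\bar q_1-q_0(s)|$. Then
$$
b\cdot Y_1(s)=|b|^2\int_0^s\frac{-\Phi'(r(s'))}{r(s')}\,ds' .
$$
The integrand is nonnegative, and it is positive near $s'=s_1$ by the choice of $y$. So $Y_1$ does not vanish on $[s_1,s_2]$.

By continuous dependence on the data and on $\eta$, there are $\delta,c>0$ with the following property. If $\eta\le\delta$, the initial data are within $\delta$ of $(\bar x,\mathbf e,\bar q,0)$, and $q_0(0)\in\partial\Lambda$, then the solution of (3.1) satisfies:

- (i) $|\zeta|\ge1/2$ on $[0,s_2]$;
- (ii) $q_0(s)\in\Lambda$ for $0<s\le s_1$, and $q_0(s_2)\notin\overline\Lambda$;
- (iii) $|Y_1|\ge c$ on $[s_1,s_2]$.

To check (ii) near $s=0$, write $\Lambda=\{\varrho<0\}$ near $\bar x$, with $\varrho\in C^1$ and $\nabla\varrho\neq0$. Then $\frac{d}{ds}\varrho(q_0)=\nabla\varrho\cdot\zeta<0$ on a fixed initial interval. On the rest of $[0,s_1]$, the limiting segment is a compact subset of $\Lambda$.

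Now fix $w=\delta^{-1/2}$. We obtain a neighbourhood $\mathcal O'$ of $(\bar q,0)$, a neighbourhood $B$ of $(\bar x,w\mathbf e)$ in $\Gamma_-$, and a constant $h_1$, such that (i)–(iii) and $u(\xi|\omega)\le h_1$ hold for all $\omega\in\mathcal O'$ and $\xi\in B$. Choose a smaller open neighbourhood $\mathcal O$ of $(\bar q,0)$ and $t_0>0$ with $\mathsf S_t\mathcal O\subset\mathcal O'$ for $0\le t\le t_0$.

*Step 4: one injection causes two exits.* Let $\omega\in\mathcal O\cap\Omega$ with $H(\omega)\le h$. If $\tau(\omega)\le t_0$, a particle leaves before any injection with probability at least $e^{-\bar\ell t_0}$, and we are done.

Otherwise, let $t_1$ be the bound of Lemma 3.1 for $n$ particles with energy $h_2:=\min\{w^2/8,\ c^2/(2w^2)\}$. Consider the event that the first injection occurs before $t_0$ with $\xi\in B$, and that no other injection occurs during the following time $s_2/w+t_1$. Its probability is at least
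$$
t_0\,e^{-\bar\ell(t_0+s_2/w+t_1)}\int_B z(x)\,|v\cdot\nu(x)|\,e^{-\beta(x)h_1}\,d\xi>0,
$$
and this number does not depend on $\omega$.

On this event the $n+1$ particles follow (3.1) until the first exit. By (ii), that exit occurs at some $s\le s_2$. There are three cases.

- Several particles leave at once. Then $N\le n-1$.
- Exactly one particle leaves, and it is not the probe. By (i), the probe remains with speed at least $w/2$.
- Only the probe leaves. Then $s>s_1$ by (ii), so by (iii) particle $1$ remains with speed at least $c/w$.

In the last two cases, $n$ particles remain with energy at least $h_2$. By Lemma 3.1, one more leaves within time $t_1$. Exits do not increase $H$, so the energy never exceeds $h+h_1$. This proves the claim. ∎

The interaction is needed here. For $\Phi=0$ a particle at rest never leaves, and Theorem 3.2 fails.

## 4. Proof of Theorem 2.3

We treat a slightly more general correction. Let $\chi\in C^2(\mathbb R^d)$ be convex, with $|\nabla\chi|\le1$ on $\overline\Lambda$. For $\varepsilon\in(0,1]$ set
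$$
D_\chi:=\sum_i\nabla\chi(q_i)\cdot v_i,\qquad V:=E-\varepsilon\sqrt{2T}\,D_\chi .
$$
The functional of item (a) corresponds to $\chi(q)=|q|^2/(2R)$.

Since $\sqrt{2T}\,|v|\le|v|^2/2+T$ and $\Phi\ge0$, we have
$$
(1-\varepsilon)E\le V\le(1+\varepsilon)E. \tag{4.1}
$$
For the same reason, adding any particle $\xi=(x,v)$ with $x\in\overline\Lambda$ changes $V$ by
$$
\Delta(\xi|\omega)=u+T-\varepsilon\sqrt{2T}\,\nabla\chi(x)\cdot v\ \in\ [0,(1+\varepsilon)(u+T)],\qquad u=u(\xi|\omega). \tag{4.2}
$$
In particular, deleting particles never increases $V$.

We shall use the compensation formula, which expresses that $\lambda$ is the intensity of the injections $(s_k,\xi_k)$. For every nonnegative predictable $G$,
$$
\mathbb E_\omega\sum_kG(s_k,\xi_k)=\mathbb E_\omega\int_0^\infty\!\!\int_{\Gamma_-}G(s,\xi)\,\lambda(\xi|\omega_s)\,d\xi\,ds. \tag{4.3}
$$

### Proof of item (a)

Properties 1 and 3 of Definition 2.2 are (4.1) and (4.2). For property 2 we must bound $N$ in terms of $H$.

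Choose $r_1>0$ such that $\Phi\ge T$ on $(0,r_1\sqrt d\,]$, and partition $\mathbb R^d$ into cubes of side $r_1$. The number of cubes that meet $\overline\Lambda$ is $M\le(2R/r_1+2)^d$. If the cube $Q$ contains $N_Q$ particles, then, summing over these $M$ cubes,
$$
H\ge T\sum_Q\binom{N_Q}{2}\ge T\sum_Q(N_Q-1)=T(N-M).
$$
Hence $V\le2E\le4H+2TM$. Since $\dot E=0$, inequality (2.1) gives
$$
\dot V\le-\frac{\varepsilon\kappa\sqrt{2T}}{R}\,H\le-\alpha\,(V-2TM).
$$
This is property 2 with $A_0=2TM$. ∎

### Proof of item (b)

Choose $\varepsilon\in(0,1)$ so small that $\theta_0:=\theta/(1-\varepsilon)$ satisfies $a:=(1+\varepsilon)\theta_0T<1$. Let $V$ be as in item (a), and set $\gamma:=\alpha R$, which does not depend on $R$.

We first estimate the effect of the injections. Let $0<\vartheta\le\theta_0$. We use (4.2), the bound $\lambda\le\bar z|v|e^{-u/T}$, the inequality $e^x-1\le xe^x$, and $u\ge|v|^2/2$. They give
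$$
\lambda\,(e^{\vartheta\Delta}-1)\le2e\,\vartheta\,\bar z\,|v|\,(u+T)\,e^{-(1-a)u/T}\le C\vartheta\,|v|\,e^{-(1-a)|v|^2/(4T)} .
$$
Therefore, for every $\omega$,
$$
\int_{\Gamma_-}\lambda(\xi|\omega)\big(e^{\vartheta\Delta(\xi|\omega)}-1\big)\,d\xi\le\vartheta\,C_1|\partial\Lambda|, \tag{4.4}
$$
where $C_1$ depends only on $d,T,\bar z,\theta$.

Fix $t$. For $0\le s\le t$ define
$$
A:=A_0+\frac{C_1|\partial\Lambda|}{\alpha},\qquad\vartheta(s):=\theta_0e^{-\alpha(t-s)},\qquad g_s:=\exp\big(\vartheta(s)\,(V(\omega_s)-A)\big).
$$
Note that $A\le Cm_\Lambda$. Between jumps, item (a) gives
$$
\frac{dg_s}{ds}\le g_s\,\vartheta(s)\big[\alpha(V-A)-\alpha(V-A_0)\big]=-g_s\,\vartheta(s)\,C_1|\partial\Lambda| .
$$
Exits do not increase $g$. An injection increases it by $g_{s-}(e^{\vartheta(s)\Delta}-1)$.

Let $\rho_k$ be the first time at which $E\ge k$. Before $\rho_k$ the process $g$ is bounded. By (4.3) and (4.4), the expected gain from injections up to time $t\wedge\rho_k$ is at most
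$$
\mathbb E_\omega\int_0^{t\wedge\rho_k}g_s\,\vartheta(s)\,C_1|\partial\Lambda|\,ds,
$$
which is cancelled by the decay between jumps. Thus $\mathbb E_\omega\,g_{t\wedge\rho_k}\le g_0$.

Since $\rho_k\to\infty$ almost surely, Fatou's lemma yields $\mathbb E_\omega\,g_t\le g_0$. Consequently,
$$
\log\mathbb E_\omega\,e^{\theta_0V(\omega_t)}\le e^{-\alpha t}\,\theta_0V(\omega)+\theta_0A .
$$
By (4.1) we have $\theta E\le\theta_0V\le E/T$, and (2.3) follows. ∎

### Proof of item (c)

Take $\varepsilon=1$ and a general $\chi$. Along (1.1),
$$
\dot D_\chi=\sum_i\nabla^2\chi(q_i)v_i\cdot v_i+\sum_{i<j}\frac{-\Phi'(r_{ij})}{r_{ij}}\,(q_i-q_j)\cdot\big(\nabla\chi(q_i)-\nabla\chi(q_j)\big), \tag{4.5}
$$
and every term is nonnegative by convexity.

The function $u\mapsto(u+T)e^{-u/T}$ decreases on $\mathbb R_+$. Hence
$$
\int_{\Gamma_-}\lambda\,\Delta\,d\xi\le2\bar z\int_{\Gamma_-}|v\cdot\nu|\Big(\frac{|v|^2}{2}+T\Big)e^{-|v|^2/2T}\,d\xi=(d+3)\,T\,\bar\ell .
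$$
Here we used that $|v|^2/2$ has mean $(d+1)T/2$ under the normalized Maxwellian flux.

Now $0\le V\le2E$, exits do not increase $V$, and $\dot V=-\sqrt{2T}\,\dot D_\chi$. So (4.3) gives
$$
\sqrt{2T}\int_0^t\mathbb E_\omega\dot D_\chi(\omega_s)\,ds\le2E(\omega)+(d+3)\,T\,\bar\ell\,t .
$$
With the value of $\bar\ell$ from (2.2), this reads
$$
\frac1t\int_0^t\mathbb E_\omega\dot D_\chi(\omega_s)\,ds\le\frac{d+3}{2\sqrt\pi}\,p_*|\partial\Lambda|+\sqrt{\frac2T}\,\frac{E(\omega)}t .
$$
For $\chi=|q|^2/(2R)$ we have $\dot D_\chi\ge\kappa H/R$, which proves (2.4).

For $d=1$, take $\chi'(q)=\frac2\pi\arctan(q-y)$. Then $\chi''\ge1/\pi$ on $[y-1,y+1]$. Keeping only the particles of this interval in (4.5) gives $\dot D_\chi\ge\kappa H_y/\pi$, which proves (2.5). ∎

## 5. The steady state

We now combine Theorems 2.3 and 3.2. Section 5.1 proves convergence, Section 5.2 describes the limit, and Section 5.3 gives two extensions.

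### 5.1. Existence, uniqueness and exponential convergence

We use Harris' theorem in the following form, a special case of [16, Theorem 1.2]. Let $P$ be a Markov kernel, and let $\Psi\ge0$ be a finite measurable function with $P\Psi\le\frac12\Psi+K$ for some $K>0$. Suppose that $P(\omega,\cdot)\ge p\,\mu_0$ whenever $\Psi(\omega)\le5K$, for some $p>0$ and some probability measure $\mu_0$. Then $P$ has a unique invariant probability measure $\mu$, and
$$
\|P^k(\omega,\cdot)-\mu\|_{TV}\le C\rho^k\,(1+\Psi(\omega))
$$
for some $C>0$ and $\rho<1$.

**Theorem 5.1 (Exponential mixing).** *Let $d\ge2$ and let Assumption 2.1 hold. Then there is exactly one steady state $\mu$. It satisfies (2.6) and $\mu(\{\emptyset\})>0$. Moreover, there are $C,c>0$, which may depend on $\Lambda$ and on the other data, such that*
$$
\|P_t(\omega,\cdot)-\mu\|_{TV}\le Ce^{-ct}\big(1+H(\omega)+N(\omega)\big)\qquad\text{for all }\omega\in\Omega,\ t\ge0 . \tag{5.1}
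$$

*Proof.* Apply (2.3) with $\theta=1/(2T)$ and use Jensen's inequality. This gives $P_tE\le2e^{-\gamma t/R}E+K$, with $K$ independent of $t$.

Choose $t_*$ so large that $2e^{-\gamma t_*/R}\le1/2$ and $t_*\ge t_{5K}$, where $t_{5K}$ comes from Theorem 3.2. Harris' theorem then applies with $P=P_{t_*}$, $\Psi=E$ and $\mu_0=\delta_\emptyset$. Let $\mu$ be the resulting measure.

For every $s\geq 0$, the measure $\mu P_s$ is also invariant for $P_{t_*}$, so it equals $\mu$. Thus $\mu$ is a steady state, and it is the only one. Markov kernels contract total variation, so the estimate at the times $kt_*$ implies (5.1).

Finally, some sublevel set of $E$ has positive $\mu$-measure. Theorem 3.2 and stationarity then give $\mu(\{\emptyset\})>0$. ∎

### 5.2. Equal reservoirs, regularity and tails

Let $\mathcal R:=\int_0^\infty e^{-t}P_t\,dt$. Let $\mathcal P_n$ be the phase space of $n$ labelled particles with distinct positions in $\Lambda$. For constant $z$ and $\beta$, the grand canonical Gibbs measure $\mathcal G$ is the probability measure defined by
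$$
\mathcal G(f)=\frac1\Xi\sum_{n\ge0}\frac{z^n}{n!}\int_{\mathcal P_n}f\,e^{-\beta H}\,dq\,dv .
$$
The normalization $\Xi$ is finite because $\Phi\ge0$.

**Lemma 5.2.** *If $z$ and $\beta$ are constant, then $\mathcal G\mathcal R=\mathcal G$.*

*Proof.* Let $f$ be bounded and measurable. Set
$$
\psi:=\mathcal Rf,\qquad J\psi(\omega):=\int_{\Gamma_-}\psi(\omega\cup\{\xi\})\,\lambda(\xi|\omega)\,d\xi .
$$
Conditioning on the first injection gives, for $t<\tau(\omega)$,
$$
\psi(\omega)=\int_0^tk(s)\,(f+J\psi)(\mathsf S_s\omega)\,ds+k(t)\,\psi(\mathsf S_t\omega),\qquad k(t):=e^{-t-\int_0^t\ell(\mathsf S_s\omega)ds}.
$$
The same identity holds at $t=\tau(\omega)$ once the exiting particles are deleted from $\mathsf S_t\omega$. Hence $\psi$ is Lipschitz along trajectories, with
$$
\dot\psi=(1+\ell)\psi-f-J\psi \tag{5.2}
$$
at almost every time. Its limit at an exit is its value on the remaining configuration. At $\emptyset$, (5.2) holds with $\dot\psi=0$.

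We integrate (5.2) using the special flow representation, as in [5, Chapter 4]. For $n\ge1$, let $\Sigma_n^\pm$ be the set of labelled configurations with one particle, say the $i$-th, in $\Gamma_\pm$ and all the others in $\Lambda$. Equip it with the measure
$$
d\sigma_n^\pm=|v_i\cdot\nu(q_i)|\,d\sigma(q_i)\,dv_i\prod_{j\ne i}dq_j\,dv_j .
$$
By Liouville's theorem, the $C^1$ map $(s,\omega)\mapsto\mathsf S_s\omega$, with $\omega$ on the boundary, has Jacobian $|v_i\cdot\nu(q_i)|$. By the area formula, the trajectories that meet $\partial\Lambda$ tangentially, at a singular point, or with two particles at once fill a null set.

By Lemma 3.1, applied forwards and backwards in time, almost every point of $\mathcal P_n$ therefore lies on a unique finite arc from $\Sigma_n^-$ to $\Sigma_n^+$. Parametrizing the arcs by either endpoint gives $dq\,dv=ds\,d\sigma_n^-=ds\,d\sigma_n^+$. So the map between the endpoints carries $\sigma_n^-$ to $\sigma_n^+$. Since $H$ is constant on each arc,
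$$
\int_{\mathcal P_n}\dot\psi\,e^{-\beta H}dq\,dv=\int_{\Sigma_n^+}\psi\,e^{-\beta H}d\sigma_n^+-\int_{\Sigma_n^-}\psi\,e^{-\beta H}d\sigma_n^- ,
$$
where on $\Sigma_n^+$ the function $\psi$ is evaluated after deleting the exiting particle.

Multiply by $z^n/(n!\,\Xi)$ and sum over $n$. By (1.2), the integrals over $\Sigma_n^-$ add up to $\mathcal G(J\psi)$. After reversing the velocity of the exiting particle, those over $\Sigma_n^+$ add up to $\mathcal G(\ell\psi)$. Thus $\mathcal G(\dot\psi)=\mathcal G(\ell\psi)-\mathcal G(J\psi)$. Comparing with (5.2) gives $\mathcal G(\psi)=\mathcal G(f)$. ∎

**Corollary 5.3.** *Under the assumptions of Theorem 5.1, the following hold.*

*(a) If $z$ and $\beta$ are constant, then $\mu=\mathcal G$. Thus the gas returns to equilibrium exponentially fast.*

*(b) For all $z$ and $\beta$, the restriction of $\mu$ to each sector $\{N=n\}$ is equivalent to Lebesgue measure.*

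*(c) If $\sigma(\{\beta\le\theta\})>0$, then $\mu(e^{\theta H})=\infty$. Hence the supremum of the $\theta$ with $\mu(e^{\theta H})<\infty$ is exactly $\operatorname{ess\,inf}\beta$.*

*Proof.* (a) By Lemma 5.2,
$$
\mathcal G=\mathcal G\mathcal R^k=\int_0^\infty \mathcal GP_t\,\frac{t^{k-1}e^{-t}}{(k-1)!}\,dt .
$$
By (5.1) and dominated convergence, the right-hand side tends to $\mu$ as $k\to\infty$.

(b) We have
$$
\mu=\mu\mathcal R\ge\mu(\{\emptyset\})\,\mathcal R(\emptyset,\cdot). \tag{5.3}
$$
Conversely, a set that is null for $\mathcal R(\emptyset,\cdot)$ is null for $P_t(\emptyset,\cdot)$ for almost every $t$, and hence for $\mu$ by (5.1). So $\mu$ and $\mathcal R(\emptyset,\cdot)$ are equivalent.

Starting from $\emptyset$, the path on $[0,t]$ is a function of the injection data $(s_k,\xi_k)$, and this function does not depend on $z$ or $\beta$. The data have density
$$
e^{-\int_0^t\ell(\omega_s)ds}\prod_k\lambda(\xi_k|\omega_{s_k-})
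$$
with respect to $\prod_k ds_k\,d\xi_k$. This density is positive unless a particle is injected exactly on top of another. So the null sets of $\mathcal R(\emptyset,\cdot)$ do not depend on $z$ or $\beta$. By (a), they are those of $\mathcal G$.

(c) In (5.3), keep only the paths with a single injection. For some $c>0$ this gives
$$
\mu(e^{\theta H})\ge c\int_{\Gamma_-}z(x)\,|v\cdot\nu(x)|\,e^{(\theta-\beta(x))|v|^2/2}\,\min\{1,\tau(\{\xi\})\}\,d\xi .
$$
For fixed $x$ and a fixed direction of $v$, the time $\tau(\{\xi\})$ is a positive constant divided by $|v|$. The integral over $|v|$ therefore diverges whenever $\beta(x)\le\theta$. The last assertion follows from (2.6) with $1/T=\operatorname{ess\,inf}\beta$, since changing $\beta$ on a null set does not change the process. ∎

### 5.3. Insulating walls and attractive forces

**Remark 5.4 (A duct with an insulating wall).** Let $\Lambda=\{L<|q|<2L\}$ and $0<c<1$. Add the external potential $W(q)=(q\cdot\mathbf e-c|q|)^{-2}$ inside the cone $\{q\cdot\mathbf e>c|q|\}$, with $W=+\infty$ outside. The gas then fills a conical duct with a repelling side wall and a reservoir at each end.

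Include $W$ in $H$ and in $u$, and restrict $\Omega$ to states of finite energy. Since $W\ge0$ and $-q\cdot\nabla W=2W$, the inequalities (2.1), (2.2), (4.1) and (4.2) are unchanged. So are the proofs of (2.3), (2.4), (2.6) and Lemma 3.1. Every nonempty configuration now has $H\ge\inf_{\overline\Lambda} W>0$, so Theorem 3.2 follows from Lemma 3.1 alone. Theorem 5.1 therefore holds for the duct.

**Remark 5.5 (Attractive forces).** The extensive bound does not require repulsion at all distances. Let $r_0>0$, and let $\Phi=+\infty$ on $(0,r_0]$. On $(r_0,\infty)$, let $\Phi$ be $C^2$, of finite range and of arbitrary sign. Suppose that $\Phi\to+\infty$ as $r\downarrow r_0$, that $-r\Phi'\ge\kappa\Phi$ near $r_0$, and that $\beta$ is bounded above.

By packing, $N\le C(1+R)^d$, and each particle interacts with a bounded number of others. Hence $u\ge|v|^2/2-B$ and $\dot D\ge\kappa H-BN$ for some $B=B(d,\Phi)$. Set $\tilde H:=H+BN$ and $\tilde u:=u+B$. Then
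$$
\tilde u\ge\frac{|v|^2}2,\qquad \tilde H\ge\sum_i\frac{|v_i|^2}2,\qquad\lambda\le\bar z\,e^{B\sup\beta}\,|v\cdot\nu|\,e^{-\tilde u/T},\qquad\dot D\ge\kappa\tilde H-C(1+R)^d .
$$
With these inequalities and the bound on $N$, the proofs of items (a) and (b) of Theorem 2.3 apply to $\tilde H$, with a level $A_0$ that is still of order $(1+R)^d$. So (2.3) and the first bound in (2.6) hold with $\tilde H$ in place of $H$. We do not claim uniqueness in this case, because the cores can block the injections.

## 6. Conclusion

For a repulsive Newtonian gas between particle reservoirs, we have proved that the stationary energy and particle number are at most of the order of the volume, however far the reservoirs are from equilibrium. In dimension $d\ge2$, the steady state exists, is unique and attracts every initial configuration exponentially fast. Both results rest on one functional, the energy corrected by the virial. The convergence also uses the fact that a fast particle can dislodge a gas at rest.

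Several questions remain. We have no lower bound on the particle density that is uniform in the volume, so the energy per particle is not controlled. In dimension $d\ge2$ our bounds are averages over the container, and a local bound like (2.5) is missing. The rate in (5.1) comes from a compactness argument, and we do not know how it depends on the size. Finally, the Lennard-Jones potential without a hard core is not covered, because its insertion energy is not bounded from below.
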